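\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Global Euler-Lagrange Equations and Discrete Minimizers]{Global Euler-Lagrange Equations and \\
Discrete Minimizers of Causal Variational Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Def]{Example}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{{\mathscr{F}}}
\newcommand{\Nset}{{\mathscr{N}}}
\newcommand{\E}{{\mathcal{E}}}
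\newcommand{\A}{{\mathfrak{A}}}
\newcommand{\B}{{\mathfrak{B}}}
\newcommand{\s}{{\mathfrak{s}}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\Sact}{{\mathcal{S}}}
\newcommand{\Smin}{{\mathcal{S}_{\min}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\Herm}{\mathrm{Herm}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{abstract}
Bernard and Finster located the support of a minimizer of the constrained causal action in the
intersection of a hyperplane with a level set. We show that the Euler-Lagrange function attains its
global minimum there, without their regularity assumption, and that this assumption can fail.
We then prove that every minimizer can be replaced by a minimizer inside its support which is
purely atomic away from an explicit nowhere dense set. In spin dimension one this set is empty,
so that purely atomic minimizers always exist. The method also proves the conjecture of Finster and
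Schiefeneder that the causal variational principle on the sphere has a finitely supported minimizer,
with the optimal order for the number of points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{secintro}
The causal action principle determines space-time as the support of a measure which
minimizes a non-convex quadratic functional. Minimizers were shown to exist in~\cite{continuum}.
Numerical studies~\cite{support, numerics} suggest that their support tends to be discrete. The rigorous results
in this direction concern the compact setting, in which the eigenvalues are prescribed and no further
constraints are imposed. There one knows criteria for the support to have empty interior~\cite{support}.
On the sphere one also has dimension bounds~\cite{sphere} and explicit minimizers for special
parameters~\cite{support, pframe}. For the non-compact problem with constraints, the basic structural
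result is the theorem of Bernard and Finster~\cite[Theorem~1.3]{BF}, which confines the support to the
intersection of two level sets. In this paper we strengthen that theorem in two ways.
We identify the level sets as global minima, also for the singular minimizers of~\cite{BF},
and we construct discrete minimizers.

We first recall the setting. Let~$n \geq 1$ and~$k \geq 2n$ be integers, and let~$\Herm$ be the real vector
space of Hermitian $k \times k$-matrices with the norm~$\|x\|^2 = \Tr (x^2)$.
The closed cone~$\F \subset \Herm$ consists of the matrices with at most~$n$
positive and at most~$n$ negative eigenvalues.
For~$x,y \in \F$, let~$\lambda_1, \ldots, \lambda_{2n}$ be the non-zero eigenvalues of~$xy$,
counted with algebraic multiplicity and filled up with zeros. We set
\[ |xy| = \sum_{j=1}^{2n} |\lambda_j| \:,\qquad |(xy)^2| = \sum_{j=1}^{2n} |\lambda_j|^2 \:,\qquad
\L(x,y) = |(xy)^2| - \frac{1}{2n}\, |xy|^2 \geq 0 \:, \]
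and for a Borel probability measure~$\rho$ on~$\F$,
\[ \Sact(\rho) = \iint \L(x,y)\: d\rho(x)\, d\rho(y) \:,\qquad
\T(\rho) = \iint |xy|^2\: d\rho(x)\, d\rho(y) \:. \]
The trace constraint and the identity constraint are
\[ \text{(TC)} \quad \int \Tr (x)\, d\rho(x) = k \:,\qquad\qquad
\text{(IC)} \quad \int x\, d\rho(x) = \1 \:. \]
\begin{Def} \label{defcvp}
Fix~$C>0$ and one of the constraints~{\rm{(TC)}}, {\rm{(IC)}}. The {\bf{causal variational principle}} is to
minimize~$\Sact$ among the Borel probability measures on~$\F$ which satisfy this constraint
and~$\T(\rho) \leq C$. The minimal value is denoted by~$\Smin(C)$.
\end{Def} \noindent
By~\cite[Theorem~2.3]{continuum}, the minimum is attained whenever the constraints can be met.
We will see in Lemma~\ref{lemmamoment} that, for both~(TC) and~(IC), this is the case precisely if
\beq \label{Cmin}
C \geq C_{\min} := k^2 + \frac{k^2\, (k-n)^2}{n^2\, (k^2-1)} \:.
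\eeq

Given a minimizer~$\rho$, a number~$\kappa \geq 0$ and~$\Lambda \in \Herm$, we set as in~\cite{BF}
\[ \Phi_1(x) = -\Tr(\Lambda x) \:,\qquad
\Phi_2(x) = 2 \int \big( \L(x,y) + \kappa\, |xy|^2 \big)\, d\rho(y) \:,\qquad
\s = \Sact(\rho) + \kappa \T(\rho) \:. \]
\begin{Thm} \label{thmEL}
There is a Lebesgue null set
\[ \E \subset (C_{\min}, C_1] \:,\qquad C_1 := \frac{2k^3}{k+1} < 2\, C_{\min} \:, \]
which is empty if~$n=1$, and also if~$n=2$ and~$k$ is even, such that the following holds.
If~$C \geq C_{\min}$ and~$C \notin \E$, then for every minimizer~$\rho$ there are~$\kappa \geq 0$
and~$\Lambda \in \Herm$ such that~$\s>0$ and
\begin{align}
\Phi_1(x) = -4 \s \quad \text{and} \quad \Phi_2(x) &= 2 \s && \text{for all~$x \in \supp \rho$}\:, \label{level} \\
\Phi_1(x) + \Phi_2(x) &\geq -2 \s && \text{for all~$x \in \F$}\:. \label{global}
\end{align}
For~{\rm{(TC)}} the matrix~$\Lambda$ is a multiple of the identity, and~$\kappa=0$ if~$\T(\rho)<C$.

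If~$C \in \E$, then every minimizer satisfies either these statements or their version for~$\kappa=\infty$,
in which~$\L + \kappa\, |xy|^2$ is replaced by~$|xy|^2$ and~$\s$ by~$\T(\rho)$.
\end{Thm}

The relations~\eqref{level} are the conclusion of~\cite[Theorem~1.3]{BF}, where~$C>C_{\min}$ is assumed.
The inequality~\eqref{global} is obtained in~\cite[Theorem~3.13]{BF} only for so-called regular minimizers,
and it is left open there whether every minimizer is regular. The answer is no (Proposition~\ref{prpquat}).
For variational principles without the bound on~$\T$, inequalities of the type~\eqref{global} can be found
in~\cite{support, jet}.

The set~$\E$ needs an explanation, because no such set appears in~\cite{BF}.
The proof given there relies on~\cite[Lemma~3.5]{BF}, which is deduced from the convexity of~$\T$ along a
segment of measures. However, $\T$ is not convex (Example~\ref{exconvex}). We therefore use no result of~\cite{BF}
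and treat this step by different arguments. If the statement of that lemma is true, then our proof
shows that~$\E$ is always empty.

Our second theorem goes from level sets to discrete sets. Let
\[ \Nset = \{ x \in \F \:|\: \text{$x$ has rank at least three and a pair of eigenvalues~$\pm \nu \neq 0$} \} \:. \]
This set is nowhere dense in~$\F$, and it is empty if~$n=1$.
\begin{Thm} \label{thmdiscrete}
Let~$C \geq C_{\min}$ be arbitrary, and let~$\rho$ be a minimizer. Then there is a minimizer~$\tilde{\rho}$ with
\[ \supp \tilde{\rho} \subset \supp \rho \:,\qquad \T(\tilde{\rho}) = \T(\rho) \:, \]
whose restriction to~$\F \setminus \Nset$ is a countable sum of point masses.
It can be chosen arbitrarily close to~$\rho$ in the weak topology. In particular, for~$n=1$
there is always a purely atomic minimizer. For~$n=1$ and~{\rm{(TC)}}, one can arrange that every bounded
set contains only finitely many points of~$\supp \tilde{\rho}$.
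\end{Thm} \noindent
One cannot expect all minimizers to be discrete, since Proposition~\ref{prpquat} gives minimizers without atoms
for an interval of values of~$C$. The construction also applies in the compact setting.
\begin{Thm} \label{thmcompactset}
Let~$\F' \subset \F$ be the set of matrices with prescribed eigenvalues, where no two of the non-zero ones add
up to zero. Then~$\Sact$ has a finitely supported minimizer among the probability measures on~$\F'$.

In the case~$n=1$, $k=2$ and eigenvalues~$1 \pm \tau$ with~$\tau \geq 1$, there is a minimizer supported at no more
than~$160\, \tau^2$ points, whereas the support of every minimizer contains at least~$2 \tau^2$ points.
\end{Thm} \noindent
The second part proves Conjecture~2.1 in~\cite{support}, the existence of a finitely supported minimizer
on the sphere for every~$\tau \geq 1$. We do not address the stronger Conjecture~2.2 of that paper.
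Finite moment problems were used before to produce discrete minimizers by Bilyk, Glazyrin, Matzke, Park and
Vlasiuk~\cite{energy}, for kernels with finitely many positive Gegenbauer coefficients, and by Park~\cite{park},
for rational powers of polynomials. In those works the reduction is carried out once, on the whole support.
Our observation is that it can be done piece by piece, so that only the behavior of the kernels
near the diagonal matters.

Finally, it is asked in~\cite{BF} whether the support of a minimizer is always compact. We give a partial answer.
\begin{Thm} \label{thmcompact}
If some minimizer has non-compact support, then~$C>C_{\min}$, and the function~$\Smin$ has left derivative zero at~$C$.
For all other values of~$C$, the problem with~$n=1$ and~{\rm{(TC)}} has a finitely supported minimizer.
\end{Thm} \noindent
For the more general linear constraints of~\cite[Section~4]{BF}, the answer is negative (Proposition~\ref{prpnoncompact}).
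Three questions remain unresolved: whether~$\E$ is always empty, whether~$\Nset$ can be omitted
from Theorem~\ref{thmdiscrete} for~$n \geq 2$, and whether the support is compact for~(TC) and~(IC)
when the left derivative of~$\Smin$ vanishes.

Section~\ref{secprelim} contains estimates for second moments and explicit minimizers.
Theorem~\ref{thmEL} and the compactness criterion are proved in Section~\ref{secEL}.
Discrete minimizers are constructed in Section~\ref{secdiscrete}, and Section~\ref{secLC} treats
general linear constraints.

\section{Preliminaries} \label{secprelim}
\subsection{The Space of Measures}
The kernels~$\L(x,y)$ and~$|xy|^2$ are continuous, symmetric and homogeneous of degree two in each variable.
Hence they define bounded symmetric bilinear forms~$\Sact(\mu, \nu)$ and~$\T(\mu, \nu)$ on the
space~$\B$ of signed Borel measures on~$\F$ with
\[ \|\mu\|_\B := \int \big(1+\|x\|^2 \big)\, d|\mu|(x) < \infty \:. \]
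Every probability measure~$\rho$ with~$\T(\rho)<\infty$ lies in~$\B$. Indeed, since~$|xx|=\|x\|^2$,
finitely many cones~$U$ cover~$\F$ such that~$|xy| \geq \frac{1}{2} \|x\| \|y\|$ on~$U \times U$,
and on each of them~$(\int_U \|x\|^2\, d\rho)^2 \leq 4 \T(\rho)$. This covering argument is taken
from~\cite{continuum}.
We denote by~$\A \subset \B$ the convex set of probability measures which satisfy the chosen constraint~(TC) or~(IC).

\subsection{The Second Moments}
The next estimates follow the familiar method for bounding frame potentials (see for example~\cite{fusion}).
For~$\rho \in \A$ we set
\[ M(\rho) = \int x \otimes x\: d\rho(x) \:,\qquad a = \int (\Tr x)^2\, d\rho \:,\qquad b = \int \Tr (x^2)\, d\rho \:. \]
Let~$W$ be the flip on~$\C^k \otimes \C^k$, and let~$Q_\pm = (1 \pm W)/2$. These projections have
rank~$k(k \pm 1)/2$ and commute with~$M=M(\rho)$. For~$1 \leq j \leq n$, let~$\nu_j$ be the unitarily
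invariant probability measure on the matrices~$(k/j)\, P$, where~$P$ is an orthogonal projection of rank~$j$.
By Schur's lemma, $\nu_j$ satisfies~(IC), and~$Q_\pm M(\nu_j)$ is a multiple of~$Q_\pm$. Finally, we set
\[ \kappa_* = 1 + \frac{1}{2n} \:,\qquad m_* = \frac{k^3\, (n+1)^2}{n^2\, (k+1)} \:. \]

\begin{Lemma} \label{lemmamoment} For every~$\rho \in \A$,
\begin{align}
\T(\rho) &\geq C_{\min} \:, \label{Tlow} \\
\Sact(\rho) + \kappa_* \T(\rho) &\geq \frac{(a+b)^2}{k(k+1)} \geq m_* \:, \label{STlow} \\
\T(\rho, \nu_1) &= \frac{k\,(a+b)}{k+1} \leq \sqrt{C_1\, \T(\rho)} \:. \label{rankone}
\end{align}
Equality holds throughout~\eqref{STlow} if~$\supp \rho \subset \supp \nu_n$ and~$Q_+ M$ is a multiple of~$Q_+$.
This is the case whenever~$\T(\rho)=C_{\min}$. Moreover, $\T(\nu_n)=C_{\min}$.
\end{Lemma}
\begin{proof}
The trace constraint, which follows from~(IC), gives~$a \geq k^2$.
As~$x \in \F$ has at most~$n$ eigenvalues of either sign, $(\Tr x)^2 \leq n \Tr(x^2)$, with equality only for
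multiples of projections of rank~$n$. Thus~$b \geq a/n$. Next,
\[ \iint (\Tr xy)^2\, d\rho\, d\rho = \Tr (M^2) \:,\qquad \iint \Tr \big( (xy)^2 \big)\, d\rho\, d\rho = \Tr (W M^2) \:. \]
Since~$\Tr(Q_\pm M) = (a \pm b)/2$, the Schwarz inequality yields
\beq \label{schwarz}
\Tr (Q_\pm M^2) \geq \frac{(a \pm b)^2}{2k(k \pm 1)} \:,
\eeq
with equality if and only if~$Q_\pm M$ is a multiple of~$Q_\pm$. We also have
\beq \label{pointwise}
|xy|^2 \geq (\Tr xy)^2 \:,\qquad |(xy)^2| \geq \Tr \big((xy)^2 \big) \:,
\eeq
with equality if~$x$ and~$y$ are positive semi-definite. Adding the two inequalities~\eqref{schwarz}, we get
\[ \T(\rho) \geq \Tr(M^2) \geq \frac{a^2}{k^2} + \frac{(b-a/k)^2}{k^2-1} \geq C_{\min} \:. \]
All these are equalities for~$\nu_n$. Conversely, if~$\T(\rho)=C_{\min}$, then equality holds in~\eqref{schwarz},
and~$a=k^2$, $b=a/n$. The last two relations force~$\supp \rho \subset \supp \nu_n$.

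Since~$\L + \kappa_* |xy|^2 = |(xy)^2| + |xy|^2$, it follows from~\eqref{pointwise} that
$\Sact(\rho) + \kappa_* \T(\rho) \geq 2 \Tr(Q_+ M^2)$. This gives~\eqref{STlow} and the statement on equality.

If~$y$ has rank one, then~$|xy|^2 = (\Tr xy)^2$. Using~$M(\nu_1) = \frac{2k}{k+1}\, Q_+$, we obtain the identity
in~\eqref{rankone}. The inequality follows from~\eqref{schwarz} and~$\Tr(Q_+ M^2) \leq \T(\rho)$.
\end{proof}

\subsection{Explicit Minimizers in Spin Dimension Two}
Let~$n=2$ and let~$k$ be even. We choose an anti-unitary operator~$\theta$ on~$\C^k$ with~$\theta^2=-1$.
For a unit vector~$u$, let~$P_u$ be the projection onto the span of the orthonormal vectors~$u$ and~$\theta u$.
Let~$\omega$ be the image of the uniform measure on the unit sphere under~$u \mapsto (k/2)\, P_u$.

Recall from~\cite[Definition~3.12]{BF} that a minimizer~$\rho$ with~$\T(\rho)=C$ is singular if the
potential~$x \mapsto \int |xy|^2\, d\rho(y)$ is constant on its support.

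\begin{Prp} \label{prpquat} Let~$n=2$, let~$k$ be even, and set~$C_2 = 3k^3/(2k+2)$. Then~$C_2>C_{\min}$,
$\T(\omega)=C_2$ and~$\Sact(\omega)=C_2/4$. For~$C \in [C_{\min}, C_2]$ we have
\[ \Smin(C) = m_* - \kappa_* C \:, \]
and this value is attained by a convex combination of~$\nu_2$ and~$\omega$. For these~$C$, every minimizer
satisfies~$\T(\rho)=C$ and minimizes~$\Sact+\kappa_* \T$ on~$\A$. For~$C=C_2$, the measure~$\omega$ is a singular minimizer.
\end{Prp}
\begin{proof}
The unitary operators commuting with~$\theta$ form the compact symplectic group. It preserves~$\omega$,
acts transitively on~$\supp \omega$, and acts irreducibly on~$\C^k$ and on its symmetric square.
Hence~$\omega$ satisfies~(IC), its potential is constant on its support, and~$Q_+ M(\omega)$ is a multiple of~$Q_+$.
By Lemma~\ref{lemmamoment}, $\Sact + \kappa_* \T = m_*$ on the whole segment from~$\nu_2$ to~$\omega$.

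The operator~$P_u P_v P_u$ is Hermitian and commutes with~$\theta$, so it is a multiple of~$P_u$.
Thus for~$x,y \in \supp \omega$ the eigenvalues of~$xy$ have the form~$\lambda, \lambda, 0, 0$,
and~$\L(x,y) = |xy|^2/4$. It follows that~$\Sact(\omega) = \T(\omega)/4$ and~$\T(\omega) = 2m_*/3 = C_2$.
Moreover, $C_2/C_{\min} = (6k-6)/(5k-4)>1$.

By continuity, $\T$ takes every value~$C \in [C_{\min}, C_2]$ on the segment. On the other hand, every~$\rho \in \A$
with~$\T(\rho) \leq C$ satisfies~$\Sact(\rho) \geq m_* - \kappa_* \T(\rho) \geq m_* - \kappa_* C$.
This proves the remaining claims.
\end{proof}

\section{The Euler-Lagrange Equations} \label{secEL}
\subsection{Treating the Constraints}
Throughout this section~$\rho$ is a minimizer. For~$\nu \in \A$ we consider the variation
\[ \rho_t = \rho + t\,(\nu - \rho) \in \A \:,\qquad t \in [0,1] \:. \]
Setting~$(p,q) = (\Sact(\rho, \nu-\rho), \T(\rho, \nu-\rho))$, we have
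\beq \label{expand}
\Sact(\rho_t) = \Sact(\rho) + 2tp + O(t^2) \:,\qquad \T(\rho_t) = \T(\rho) + 2tq + O(t^2) \:.
\eeq
As~$\nu$ runs through~$\A$, the points~$(p,q)$ form a convex set~$\Gamma \subset \R^2$.
\begin{Def} A pair~$(\alpha, \beta) \neq (0,0)$ of non-negative numbers is a {\bf{Lagrange pair}} for~$\rho$ if
\[ \beta\, \big(C-\T(\rho) \big)=0 \qquad \text{and} \qquad \alpha p + \beta q \geq 0 \quad \text{for all~$(p,q) \in \Gamma$}\:. \]
If~$(1,\kappa)$ is a Lagrange pair, we call~$\kappa$ a {\bf{multiplier}}.
\end{Def}

\begin{Lemma} \label{lemmapair}
Every minimizer has a Lagrange pair. It has a multiplier in each of the following cases:
\begin{itemize}
\item[(a)] $\T(\rho)<C$.
\item[(b)] There is~$\nu \in \A$ with~$\T(\rho, \nu) < \T(\rho)$.
\item[(c)] The function~$\Smin$ has a finite right derivative at~$C$.
\item[(d)] $\T(\rho)=C$, and~$\rho$ minimizes~$\Sact + \kappa_* \T$ on~$\A$. In this case~$\kappa_*$ is a multiplier.
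\end{itemize}
\end{Lemma}
\begin{proof}
If~$\T(\rho)<C$, then~$\rho_t$ satisfies the constraints for small~$t$, so that~$(1,0)$ is a Lagrange pair.
Now let~$\T(\rho)=C$. By~\eqref{expand}, the set~$\Gamma$ does not meet the open quadrant~$\{p<0,\, q<0\}$.
Separating these two convex sets gives a Lagrange pair. In case~(b), $\Gamma$ contains a point with~$q<0$,
and therefore~$\alpha>0$. Case~(d) is immediate from~\eqref{expand}.

In case~(c) we use the calmness argument from optimization theory (see~\cite[Section~6.4]{clarke}).
We may assume that~(b) fails, so that~$q \geq 0$ on~$\Gamma$.
Choose~$K>0$ with~$\Smin(C+\varepsilon) \geq \Smin(C) - K \varepsilon$ for small~$\varepsilon>0$.
For~$(p,q) \in \Gamma$, $\delta>0$ and small~$t$, we have~$\T(\rho_t) \leq C + 2t(q+\delta)$. Hence
\[ \Sact(\rho) + 2tp + O(t^2) \geq \Smin \big(C+2t(q+\delta) \big) \geq \Sact(\rho) - 2 K t\, (q+\delta) \:. \]
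Letting first~$t$ and then~$\delta$ tend to zero, we conclude that~$K$ is a multiplier.
\end{proof}

We define~$\E$ as the set of all~$C \geq C_{\min}$ for which some minimizer has no multiplier.
\begin{Prp} \label{prpE}
The set~$\E$ is a Lebesgue null subset of~$(C_{\min}, C_1]$. It is empty if~$n=1$, and if~$n=2$ and~$k$ is even.
\end{Prp}
\begin{proof}
The function~$\Smin$ is monotone and therefore differentiable almost everywhere. By~(c), $\E$ is a null set.
For the remaining claims we may assume by~(a) that~$\T(\rho)=C$. If~$C=C_{\min}$, then~(d) holds by
Lemma~\ref{lemmamoment}. If~$C>C_1$, then~\eqref{rankone} shows that~(b) holds with~$\nu=\nu_1$.
For~$n=1$ we have~$C_1=C_{\min}$, so that nothing is left.

Let~$n=2$ and~$k$ be even. For~$C \leq C_2$, condition~(d) holds by Proposition~\ref{prpquat}.
Let~$C>C_2$, and suppose that~(b) fails. Then~\eqref{rankone} gives~$a+b \geq (k+1)\,C/k$,
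and from~\eqref{STlow} we get
\[ \Sact(\rho) \geq \frac{k+1}{k^3}\: C^2 - \frac{5}{4}\: C
= C \,\Big( \frac{3C}{2 C_2} - \frac{5}{4} \Big) > \frac{C_2}{4} = \Sact(\omega) \:. \]
As~$\T(\omega)=C_2<C$, this contradicts the minimality of~$\rho$.
\end{proof}

If~$\T$ were convex on~$\A$, condition~(b) would hold with~$\nu=\nu_n$ whenever~$\T(\rho)>C_{\min}$.
This is the reasoning behind~\cite[Lemma~3.5]{BF}. The next example shows why it is not available.
\begin{Example} \label{exconvex}
Let~$n=1$ and~$k=2$, and let~$\sigma^1, \sigma^2, \sigma^3$ be the Pauli matrices.
For~$x_\varphi = \1 + \sqrt{2}\, (\sigma^1 \cos \varphi + \sigma^2 \sin \varphi)$,
formula~\eqref{ranktwo} below gives
\[ |x_\varphi\, x_\psi|^2 = 4 + 16 \max(0, c+c^2) \:,\qquad c = \cos(\varphi-\psi) \:. \]
Let~$\mu$ be equidistributed on the four points with~$\varphi \in \frac{\pi}{2} \mathbb{Z}$, and let~$\mu'$ be obtained
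by shifting~$\varphi$ by~$\pi/4$. Both measures satisfy~(IC), but
\[ \T(\mu) = \T(\mu') = 12 \qquad \text{and} \qquad \T(\mu, \mu') = 8 + 4 \sqrt{2} > 12 \:. \]
Hence~$\T$ is strictly concave on the segment from~$\mu$ to~$\mu'$.
\end{Example}

\subsection{First Variations}
Let~$X = \R\, \1$ in the case~(TC) and~$X=\Herm$ in the case~(IC), and let~$\pi$ be the orthogonal
projection of~$\Herm$ onto~$X$. In both cases the linear constraint reads~$\pi \int x\, d\rho = \1$.

\begin{Prp} \label{prpfirst}
Let~$(\alpha, \beta)$ be a Lagrange pair for~$\rho$, and set
\[ u(x) = \int \big( \alpha\, \L(x,y) + \beta\, |xy|^2 \big)\, d\rho(y) \:,\qquad
\s = \alpha\, \Sact(\rho) + \beta\, \T(\rho) \:. \]
Then~$\s>0$, and there is~$\Lambda \in X$ such that~$2u(x) - \Tr(\Lambda x) \geq -2\s$ on~$\F$, and
\[ u(x) = \s \:,\quad \Tr(\Lambda x) = 4 \s \qquad \text{for all~$x \in \supp \rho$}\:. \]
\end{Prp}
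\begin{proof}
If~$\s$ were zero, then~$\L(x,x)=0$ on~$\supp \rho$. This means that~$x=0$ or that~$x$ has~$2n$ non-zero
eigenvalues of equal absolute value. In either case~$\Tr x=0$, contradicting the trace constraint.

The function~$u$ is continuous, non-negative and homogeneous of degree two. For~$w \in X$ let
\[ g(w) = \inf \Big\{ \int u\, d\nu \;\Big|\; \text{$\nu \in \B$ is a probability measure with }
\pi \int x\, d\nu = w \Big\} \:. \]
Every Hermitian matrix is the mean of~$k$ Hermitian matrices of rank at most one. Hence~$g$ is a finite convex function
on~$X$. The definition of a Lagrange pair says that~$g(\1)=\s$. Let~$\Lambda/2 \in X$ be a subgradient of~$g$ at~$\1$.
Testing with Dirac measures, we obtain
\beq \label{subgrad}
u(x) \geq g(\pi x) \geq \s + \frac{1}{2} \Tr \big( \Lambda\, (x-\1) \big) \qquad \text{for all~$x \in \F$}\:.
\eeq
The two outer terms have the same $\rho$-integral. By continuity they coincide on~$\supp \rho$.
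So for~$x \in \supp \rho$, the function~$t \mapsto t^2 u(x) - \frac{t}{2} \Tr(\Lambda x)$ is minimal at~$t=1$,
which gives~$\Tr(\Lambda x) = 4u(x)$. Integration yields~$\Tr \Lambda = 4\s$.
Now~\eqref{subgrad} becomes~$2u(x) - \Tr(\Lambda x) \geq -2\s$, with equality on~$\supp \rho$.
Substituting~$\Tr(\Lambda x) = 4u(x)$, we find that~$u=\s$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmEL}]
The properties of~$\E$ were shown in Proposition~\ref{prpE}. If~$\rho$ has a multiplier~$\kappa$, we apply
Proposition~\ref{prpfirst} to~$(1,\kappa)$. Otherwise~$C \in \E$, and by Lemma~\ref{lemmapair} we can apply it to~$(0,1)$.
\end{proof}

In the case~(TC), it follows for every~$C$ that~$\Tr x$ is constant on~$\supp \rho$, and thus
\beq \label{trace}
\Tr x = k \qquad \text{for all~$x \in \supp \rho$}\:.
\eeq

\subsection{An A-Priori Estimate}
It is known from~\cite[Section~3.6]{BF} that a positive multiplier makes the support compact.
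We include a short argument and relate this condition to the function~$\Smin$.

\begin{Prp} \label{prpcompact}
If~$\supp \rho$ is not compact, then~$C>C_{\min}$ and
\[ \lim_{\varepsilon \searrow 0} \frac{\Smin(C-\varepsilon) - \Smin(C)}{\varepsilon} = 0 \:. \]
\end{Prp}
\begin{proof}
Choose~$x_j \in \supp \rho$ with~$\|x_j\| \rightarrow \infty$ and~$x_j/\|x_j\| \rightarrow z$.
Let~$(\alpha, \beta)$ be any Lagrange pair. By Proposition~\ref{prpfirst}, $u(z) = \lim \s/\|x_j\|^2 = 0$.
Hence~$\beta\, |zy|^2=0$ for all~$y \in \supp \rho$. Taking~$y=x_j$ and passing to the limit,
we get~$\beta = \beta\, |zz|^2=0$. Thus zero is a multiplier, and it is the only one.
Since~$\kappa_*$ is a multiplier when~$C=C_{\min}$, it follows that~$C>C_{\min}$.

If~$\T(\rho)<C$, then~$\Smin$ is constant on~$[\T(\rho), C]$. Now let~$\T(\rho)=C$ and~$K>0$.
As~$K$ is not a multiplier, there is~$(p,q) \in \Gamma$ with~$p+Kq<0$. As zero is a multiplier, $p \geq 0$,
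and so~$q<0$. For small~$\varepsilon$ we can solve~$\T(\rho_t)=C-\varepsilon$
with~$t = \varepsilon/(2|q|) + O(\varepsilon^2)$. Then~\eqref{expand} gives
\[ 0 \leq \Smin(C-\varepsilon) - \Smin(C) \leq \frac{p}{|q|}\: \varepsilon + O(\varepsilon^2)
\leq K \varepsilon + O(\varepsilon^2) \:. \]
Since~$K>0$ is arbitrary, the result follows.
\end{proof}

\section{Discrete Minimizers} \label{secdiscrete}
\subsection{Local Replacement}
We regard polynomials as functions on the real vector space~$\Herm$.
\begin{Def} A Borel set~$A \subset \F$ is {\bf{tame}} if on~$A \times A$, both~$\L(x,y)$ and~$|xy|^2$ coincide with
polynomials of degree at most two in each of the variables~$x$ and~$y$.
\end{Def} \noindent
Borel subsets of tame sets are tame. We will use Richter's theorem~\cite{richter} (see also~\cite{BT}):
if~$\mu$ is a finite positive measure on a measurable space~$A$ and~$f_1, \ldots, f_N$ are real integrable functions,
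then there is a non-negative combination of at most~$N$ Dirac measures at points of~$A$ which gives each~$f_i$
the same integral as~$\mu$. We set~$N_0 = \binom{k^2+2}{2}+2$.

\begin{Lemma} \label{lemmareplace}
Let~$\mu \in \B$ be positive, and let~$A$ be tame. There is a positive measure~$\eta$, supported at no more than~$N_0$
points of~$A$, which integrates all polynomials of degree at most two in the same way as~$\mu|_A$, and such
that~$\mu' = \mu - \mu|_A + \eta$ satisfies
\[ \Sact(\mu') = \Sact(\mu) \qquad \text{and} \qquad \T(\mu') = \T(\mu) \:. \]
\end{Lemma}
\begin{proof}
We apply Richter's theorem to~$\mu|_A$, taking a basis of the polynomials of degree at most two together with the
two functions~$x \mapsto \Sact(\delta_x, \mu)$ and~$x \mapsto \T(\delta_x, \mu)$. Let~$\nu = \eta - \mu|_A$.
The last two functions ensure that~$\Sact(\mu, \nu) = \T(\mu, \nu)=0$. Since~$\nu$ is concentrated on the tame set~$A$
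and annihilates the polynomials, we also have~$\Sact(\nu, \nu) = \T(\nu, \nu)=0$. Now we expand~$\Sact(\mu+\nu)$
and~$\T(\mu+\nu)$.
\end{proof}
No information is needed on the interaction of~$A$ with the rest of the support, which is in general not smooth.
It remains to find enough tame sets.

\subsection{The Lagrangian near the Diagonal}
\begin{Lemma} \label{lemmatame}
Suppose that~$x \in \F$ has rank~$r \geq 1$ and no pair of eigenvalues~$\pm \nu \neq 0$.
Then~$x$ has a tame neighborhood in the set of matrices in~$\F$ of rank~$r$.
\end{Lemma}
\begin{proof}
It suffices to show that for~$y,z$ of rank~$r$ near~$x$, all non-zero eigenvalues of~$yz$ are real and positive.
Then~$|yz| = \Tr(yz)$ and~$|(yz)^2| = \Tr((yz)^2)$, which proves tameness.

Suppose instead that there are~$y_j, z_j \rightarrow x$ of rank~$r$ and unit vectors~$v_j$ with
\[ y_j z_j v_j = \lambda_j v_j \:,\qquad \lambda_j \notin [0, \infty) \:. \]
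The matrix~$y_j z_j$ has at most~$r$ non-zero eigenvalues. By continuity of the spectrum, they converge to the~$r$
non-zero eigenvalues of~$x^2$. Along a subsequence we thus have~$\lambda_j \rightarrow \lambda>0$
and~$v_j \rightarrow v$ with~$x^2 v = \lambda v$. Only one of the numbers~$\pm \sqrt{\lambda}$ is an eigenvalue of~$x$.
Therefore~$v$ is an eigenvector of~$x$, and~$\la v, xv \ra \neq 0$. In the identity
\[ \la z_j v_j, \,y_j z_j v_j \ra = \lambda_j\, \la z_j v_j, v_j \ra \]
both scalar products are real, and the second is non-zero for large~$j$. Hence~$\lambda_j$ is real
and positive for large~$j$, a contradiction.
\end{proof}

Now assume that~$x$ and~$y$ each have at most one positive and at most one negative eigenvalue.
The two possibly non-zero eigenvalues of~$xy$ have the sum~$\Tr(xy)$. Their product and their squared difference are
\[ e(x,y) = \frac{1}{2} \Big( (\Tr xy)^2 - \Tr \big((xy)^2 \big) \Big) \:,\qquad
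D(x,y) = 2 \Tr \big((xy)^2 \big) - (\Tr xy)^2 \:. \]
Here~$e = \Tr( (\wedge^2 x)(\wedge^2 y)) \geq 0$, because both exterior squares are negative semi-definite.
So the eigenvalues are real without opposite signs if~$D \geq 0$, and complex conjugate if~$D<0$.
Writing~$D_\pm = \max(0, \pm D)$, we obtain as in~\cite[Section~1.2]{support}
\beq \label{ranktwo}
|xy|^2 = 4e + D_+ \:,\qquad \L = \Big( 2 - \frac{2}{n} \Big)\, e + \Big( 1 - \frac{1}{2n} \Big)\, D_+ \:.
\eeq
In particular, a Borel set of such matrices is tame if~$D \geq 0$ for all pairs of its points, or if~$D \leq 0$
for all pairs. Moreover, $D(x,x)>0$ if~$\Tr x \neq 0$, and~$D(x,x)=0$ if~$\Tr x=0$.

\subsection{Second Variations on the Trace-Free Matrices}
Let~$\F_0 \subset \F$ be the closed set of trace-free matrices of rank at most two.
Lemma~\ref{lemmatame} does not apply on~$\F_0$, and~$D$ may change sign arbitrarily close to the diagonal.
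Here we need minimality. Following the strategy of~\cite{support}, we derive a contradiction from
a variation of the weights with negative second variation. We find this variation with the help of Ramsey's theorem.

\begin{Lemma} \label{lemmaramsey}
If~$\rho$ is a minimizer, then~$\F_0$ is covered, up to a $\rho$-null set, by countably many tame sets.
\end{Lemma}
\begin{proof}
By exhaustion, it suffices to show that every bounded Borel set~$B \subset \F_0$ of positive measure contains a tame
set of positive measure. Assume that~$B$ contains no such set.

Let~$V \subset \Herm \otimes \Herm$ be a linear subspace of minimal dimension for which
the set~$B_V = \{ x \in B \:|\: x \otimes x \in V \}$ has positive measure, and let~$\mu = \rho|_{B_V}$.
We can write~$D(x,y) = \hat{D}(x \otimes x, y \otimes y)$ with a symmetric bilinear form~$\hat{D}$.
As~$B_V$ is not tame, the radical of~$\hat{D}|_{V \times V}$ is a proper subspace of~$V$.
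By the choice of~$V$, for $\mu$-almost every~$y$ the tensor~$y \otimes y$ is not in this radical.
For such~$y$, the kernel of~$\hat{D}(\cdot, y \otimes y)$ in~$V$ is again a proper subspace,
so that~$D(x,y) \neq 0$ for $\mu$-almost every~$x$. Thus
\[ D \neq 0 \qquad \text{$\mu \otimes \mu$-almost everywhere}\:. \]
Consequently, $Y = \supp \mu$ contains arbitrarily long tuples of points on whose pairs~$D$ does not vanish.
These points are distinct, because~$D$ vanishes on the diagonal of~$\F_0$.
By Ramsey's theorem, there are~$x_1, \ldots, x_m \in Y$ with~$m=N_0+1$ such that
the numbers~$D(x_i, x_j)$, $i \neq j$, are non-zero and all have the same sign.
We choose disjoint open neighborhoods~$U_i$ of the~$x_i$ in~$Y$ such that~$D$ keeps this sign on~$U_i \times U_j$
for~$i \neq j$. Let~$G=D_+$ if the sign is negative, and~$G=D_-$ if it is positive.
Then~$G$ vanishes on~$U_i \times U_j$ for~$i \neq j$ and on the diagonal. Moreover, $D_+ - G$ is either zero or
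the polynomial~$D$.

The set~$U_i \cap B_V$ has positive measure and is therefore not tame. Hence~$D$ takes both signs
on~$U_i \times U_i$, and there are~$y, y' \in U_i$ with~$G(y,y')>0$. Let~$\zeta_i$ be the difference of the normalized
restrictions of~$\mu$ to small neighborhoods of~$y$ and~$y'$ in~$U_i$. As the neighborhoods shrink,
$\iint G\, d\zeta_i\, d\zeta_i$ tends to~$-2G(y,y')$. So we can arrange that this integral is negative.
Then the form with kernel~$G$ is negative definite on the $m$-dimensional span of~$\zeta_1, \ldots, \zeta_m$.

Since~$m>N_0$, this span contains a measure~$\zeta \neq 0$ which annihilates all polynomials of degree at most two and
satisfies~$\Sact(\rho, \zeta) = \T(\rho, \zeta)=0$. From~\eqref{ranktwo} we get
\[ \T(\zeta, \zeta) = \iint G\, d\zeta\, d\zeta < 0 \:,\qquad
\Sact(\zeta, \zeta) = \Big( 1 - \frac{1}{2n} \Big)\, \T(\zeta, \zeta) < 0 \:. \]
The measure~$\zeta$ has a bounded density with respect to~$\rho$. Thus~$\rho + t \zeta \in \A$ for small~$t>0$,
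and this measure has smaller values of both~$\Sact$ and~$\T$. This is a contradiction.
\end{proof}

\subsection{Construction of Discrete Minimizers}
\begin{proof}[Proof of Theorem~\ref{thmdiscrete}]
Lemma~\ref{lemmatame} applies at every point of~$\F \setminus (\Nset \cup \F_0)$. As the matrices of each fixed rank
form a second countable space, countably many tame sets cover~$\F \setminus (\Nset \cup \F_0)$.
Let~$\varepsilon>0$. Using also Lemma~\ref{lemmaramsey}, we find disjoint tame sets
$A_1, A_2, \ldots \subset \supp \rho \setminus \Nset$ of diameter at most~$\varepsilon$ which
cover~$\F \setminus \Nset$ up to a $\rho$-null set.

Set~$\rho_0=\rho$. We obtain~$\rho_j$ by applying Lemma~\ref{lemmareplace} to~$\rho_{j-1}$ and~$A_j$.
This replaces~$\rho_{j-1}|_{A_j} = \rho|_{A_j}$ by a finitely supported measure~$\eta_j$ on~$A_j$.
Each~$\rho_j$ lies in~$\A$ and has the same values of~$\Sact$ and~$\T$ as~$\rho$. Let
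\[ \tilde{\rho} = \rho|_\Nset + \sum_j \eta_j \:. \]
Since~$1+\|x\|^2$ is a polynomial of degree two, $\|\eta_j\|_\B = \|\rho|_{A_j}\|_\B$. Therefore
\[ \| \tilde{\rho} - \rho_j \|_\B \leq 2 \sum_{i>j} \big\| \rho|_{A_i} \big\|_\B \longrightarrow 0 \:. \]
As~$\Sact$, $\T$ and the linear constraints are continuous on~$\B$, the measure~$\tilde{\rho}$ is a minimizer
with~$\T(\tilde{\rho}) = \T(\rho)$. Its support lies in~$\supp \rho$ by construction.
It arises from~$\rho$ by redistributing mass within sets of diameter at most~$\varepsilon$,
so it converges weakly to~$\rho$ as~$\varepsilon \rightarrow 0$.

Finally, let~$n=1$ and assume~(TC). By~\eqref{trace}, $D(x,x)>0$ on the closed set~$\supp \rho$. By~\eqref{ranktwo},
each of its points has a tame neighborhood in~$\F$. We can thus choose the~$A_j$ such that every bounded set meets
only finitely many of them. This gives the last claim.
\end{proof}

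\begin{proof}[Proof of Theorem~\ref{thmcompact}]
The first statement is Proposition~\ref{prpcompact}. For the other values of~$C$, the support of the
measure~$\tilde{\rho}$ in the last part of Theorem~\ref{thmdiscrete} is bounded, hence finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcompactset}]
As~$\F'$ is compact, a minimizer exists. Apart from the trivial case~$\F'=\{0\}$, Lemma~\ref{lemmatame} shows
that~$\F'$ is a disjoint union of finitely many tame sets. Applying Lemma~\ref{lemmareplace} to one after the other
gives a finitely supported minimizer.

For~$n=1$, $k=2$, we write the elements of~$\F'$ as~$\1 + \tau\, v \!\cdot\! \sigma$ with~$v \in S^2$. Then
\[ \L = \tfrac{1}{2} D_+ \:,\qquad D = 4 \tau^2\, (1+c)\, \big(2 - \tau^2 (1-c) \big) \:,\qquad c = v \cdot v' \:. \]
Let~$r = \arcsin(1/\tau)$. We have~$D \geq 0$ if the angle between~$v$ and~$v'$ is at most~$2r$,
so closed caps of radius~$r$ are tame. The caps centered at a maximal $r$-separated set cover~$S^2$.
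Comparing areas, their number is at most~$\sin^{-2}(r/4) \leq 16 \tau^2$.
The polynomials of degree at most two on~$S^2$ form a space of dimension nine, and~$\T$ need not be preserved.
Hence ten atoms per cap suffice in Lemma~\ref{lemmareplace}, which gives the upper bound.

For the lower bound, note that~$\L \leq 4\tau^2 \max(0, 2-\tau^2(1-c))$. Integrating over~$c \in [-1,1]$ shows that the
uniform measure has action at most~$4$. On the other hand, $\L(x,x)=8\tau^2$, so a measure supported at~$m$ points
has action at least~$8\tau^2/m$. Thus~$m \geq 2\tau^2$ for a minimizer.
\end{proof}

\section{General Linear Constraints} \label{secLC}
In~\cite[Definition~4.1]{BF}, the conditions~(TC) and~(IC) are generalized to constraints which prescribe~$\int h\, d\rho$
for continuous functions~$h$ that are homogeneous of degree one. In this generality the support need not be compact,
even if the symmetry group is trivial. So a proof of compactness for~(TC) or~(IC) would have to use the
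special form of these constraints.

\begin{Prp} \label{prpnoncompact}
Let~$n=1$ and~$k=2$. There is a continuous function~$h$ on~$\F$ with~$h(\lambda x)=\lambda h(x)$ for all~$\lambda \in \R$
such that, for all sufficiently large~$C$, the action has a minimizer under the constraints~$\int h\, d\rho=1$
and~$\T(\rho) \leq C$, and every minimizer has unbounded support.
\end{Prp}
\begin{proof}
For~$j \geq 1$ let~$r_j = 2^{-j-2}$, $\tau_j = 1/\sin r_j$ and
\[ x_j = \1 + \tau_j\, \big( \sigma^1 \cos 2^{-j} + \sigma^2 \sin 2^{-j} \big) \:. \]
With~$\vartheta = |2^{-i} - 2^{-j}|$, one computes
\[ D(x_i, x_j) = 4 \tau_i^2 \tau_j^2\, \big( \cos \vartheta - \cos(r_i+r_j) \big) \big( \cos \vartheta + \cos(r_i-r_j) \big) \:. \]
For~$i \neq j$ we have~$r_i+r_j < \vartheta < \pi/2$, so that~$\L(x_i, x_j)=0$. Moreover, $L_j := \L(x_j, x_j) = 8\tau_j^2$.

On~$H = \{ x \in \F \:|\: \Tr x=2 \}$ we define~$g_j(x) = \max(0, 1 - \|x-x_j\|/\varepsilon_j)$.
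We choose~$\varepsilon_j \in (0,1)$ so small that these functions have disjoint supports and that
\[ \L(x,y) \geq L_j\, g_j(x)\, g_j(y) \qquad \text{for all~$x,y \in H$}\:. \]
This is possible because~$\L$ is non-negative and Lipschitz near~$(x_j, x_j)$,
while $g_j(x)\, g_j(y) \leq \frac{1}{2} (g_j(x)+g_j(y))$.
We extend~$g_j$ to~$\F$ homogeneously of degree two, with the value zero on the trace-free matrices, and set
\[ h(x) = \sgn(\Tr x) \sum_j 2^{-j} \sqrt{g_j(x)} \:. \]
This function is homogeneous of degree one. It is continuous, also at the trace-free matrices,
because~$g_j(x) \leq (\Tr x)^2/4$.

Let~$\rho$ satisfy the constraints, and set~$G_j = \int g_j\, d\rho$ and~$Z = \sum_j 16^{-j}/L_j$.
Then~$\Sact(\rho) \geq \sum_j L_j G_j^2$. Applying the Schwarz inequality twice,
\beq \label{chain}
1 \leq \int h^2\, d\rho = \sum_j 4^{-j}\, G_j \leq \Big( Z \sum_j L_j G_j^2 \Big)^{1/2} \leq \big( Z\, \Sact(\rho) \big)^{1/2} \:.
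\eeq
The probability measure
\[ \rho_0 = \frac{1}{Z} \sum_j \frac{16^{-j}}{L_j}\: \delta_{2^j x_j} \]
lies in~$\B$, has~$h=1$ on its support, and satisfies~$\Sact(\rho_0)=1/Z$. Hence it is a minimizer
for every~$C \geq \T(\rho_0)$. For such~$C$, every minimizer~$\rho$ gives equality throughout~\eqref{chain}.
This implies that~$h=1$ $\rho$-almost everywhere and that~$G_j>0$ for all~$j$.
So for each~$j$, the support of~$\rho$ contains a point with~$g_j(x)>0$ and~$h(x)=1$.
At such a point~$\Tr x \geq 2^{j+1}$, and the support is unbounded.
\end{proof}

\end{document}
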